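\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cJ{\mathcal J}\def\cH{\mathcal H}\def\fM{\mathfrak M}
\def\fo{\mathfrak o}\def\fw{\mathfrak w}\def\fI{\mathfrak i}
\def\Si{\Sigma}\def\si{\sigma}\def\om{\omega}\def\la{\lambda}
\def\La{\Lambda}\def\Ga{\Gamma}\def\ga{\gamma}\def\vph{\varphi}
\def\prt{\partial}\def\dbar{\bar\partial}
\def\tp{\textnormal{top}}\def\tnd{\textnormal{d}}
\def\ori{\textnormal{or}}\def\GL{\textnormal{GL}}
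\def\rdet{\wh{\textnormal{det}}\,}

\begin{document}

\title{Real Gromov-Witten Theory in All Genera:\\
A Necessary and Sufficient Condition for Orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the compact real symplectic manifolds for which the conclusion of the
orientability theorem of Georgieva and Zinger holds.
They are those with orientable real locus for which an explicit equivariant class
of degree~3 vanishes on twisted integral cycles.
This class computes the holonomy of the orientation bundle along every loop of stable real maps.
The condition is strictly weaker than the existence of a real orientation,
even in the twisted sense of Georgieva and Ionel,
and it yields real Gromov-Witten invariants in all genera for new targets.
It holds for every compact real symplectic fourfold with orientable real locus.
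Whenever it fails, we construct an almost complex structure and
an orientation-reversing loop of real holomorphic maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Signed counts of real curves in a symplectic manifold come from orientations
of moduli spaces of real maps.
Georgieva and Zinger~\cite{GZ} obtained such orientations in every genus from a structure
on the target called a real orientation.
Georgieva and Ionel~\cite{GI} later showed that a twisted version of this structure suffices.
Neither result says what happens in the absence of such a structure.

In this paper, we find the exact condition; see Definition~\ref{weak_dfn}
and Theorem~\ref{orient_thm}.
Its sufficiency extends real Gromov-Witten (or GW-) theory to targets with no twisted real
orientation; Proposition~\ref{eg_prp} provides a projective threefold of this kind
with a nonzero invariant.
Its necessity shows that the hypothesis cannot be weakened further.
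For example, every real cubic threefold has a non-orientable moduli space of real maps
in each positive even degree.

\subsection{Terminology and setup}

We follow the notation of~\cite{GZ}.
A \textsf{real symplectic manifold} $(X,\om,\phi)$ is a symplectic manifold,
of dimension~$2n$, with an involution satisfying $\phi^*\om=-\om$.
Its fixed locus is~$X^{\phi}$, and $\cJ_{\om}^{\phi}$ is the contractible space of
$\om$-compatible almost complex structures~$J$ with $\phi^*J=-J$.
A \textsf{real bundle pair} $(V,\vph)$ is a complex vector bundle with an antilinear involution
covering the involution on the base; its fixed locus~$V^{\vph}$ is a real vector bundle.
A \textsf{symmetric surface} $(\Si,\si)$ is a closed connected oriented surface,
possibly nodal, with an orientation-reversing involution.
Equivariant maps are called \textsf{real}.

Let $\ov\fM_{g,l}(X,B;J)^{\phi}$ be the moduli space of stable real $J$-holomorphic maps
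of genus~$g$ and degree~$B$ with $l$ conjugate pairs of marked points,
with all types of involutions allowed on the domain.
Let $\dbar_{\C}$ be the real Cauchy-Riemann operator on the trivial rank~1 pair.
The subject of \cite[Theorem~1.3]{GZ} is the real line bundle
\begin{equation}\label{LB_e}
\La_{\R}^{\tp}\big(T\ov\fM_{g,l}(X,B;J)^{\phi}\big)\otimes
\big(\!\det\dbar_{\C}\big)^{\otimes(n+1)}\lra\ov\fM_{g,l}(X,B;J)^{\phi}.
\end{equation}
As there, the tangent bundle is the virtual one.
If $n$ is odd, orienting~\eqref{LB_e} is the same as orienting the moduli space.

Let $G=\Z_2$, $X_G=X\times_GEG$, and $t\in H^1(BG;\Z_2)$ be the generator.
Denote by~$\wt\Z$ the integers twisted by~$t$. We write
$$H_G^k(X,X^{\phi};\cdot)=H^k\big(X_G,X^{\phi}\!\times\!BG;\cdot\big),\qquad
H_k^-(X)=H_k\big(X_G,X^{\phi}\!\times\!BG;\wt\Z\big),$$
and $\delta$ for the connecting homomorphism of this pair.

\subsection{Weak real orientations and real GW-invariants}

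Let $(V,\vph)$ be a real bundle pair over $(X,\phi)$.
An orientation of~$V^{\vph}$ gives a nowhere zero real section of $\La_{\C}^{\tp}V$ over~$X^{\phi}$.
Let $\bar c(V)\in H^2_G(X,X^{\phi};\Z_2)$ be the mod~2 equivariant Euler class
of $\La_{\C}^{\tp}V$ relative to this section. Define
\begin{equation}\label{fo_e}
\fo(V)=t\cup\bar c(V)+\delta\,w_2(V^{\vph})\in H^3_G(X,X^{\phi};\Z_2).
\end{equation}

\begin{dfn}\label{weak_dfn}
A real symplectic manifold $(X,\om,\phi)$ is \textsf{weakly real-orientable} if
$X^{\phi}$ (which may be empty) has an orientation for which $\fo(TX)$ vanishes on~$H_3^-(X)$.
\end{dfn}

The signs are fixed by a \textsf{weak real orientation}, which is a chain-level
form of this vanishing; see Definition~\ref{wro_dfn}.
It exists exactly when $(X,\om,\phi)$ is weakly real-orientable.
It involves one choice of sign for each element of~$H_2^-(X)$, common to all genera.

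\begin{thm}\label{orient_thm}
Let $(X,\om,\phi)$ be a compact connected real symplectic $2n$-manifold.
The line bundle~\eqref{LB_e} is orientable for all $g,l\in\Z^{\ge0}$, $B\in H_2(X;\Z)$,
and $J\in\cJ_{\om}^{\phi}$ if and only if $(X,\om,\phi)$ is weakly real-orientable.
Furthermore, the following hold.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item A weak real orientation determines orientations of all line bundles~\eqref{LB_e},
and these depend continuously on~$J$.
\item If $n\ge3$ and $(X,\om,\phi)$ is not weakly real-orientable, then for every
$A\in H_2(X;\Z)$ with $\om(A)>0$ there exist $g$ and~$J$ such that \eqref{LB_e}
with $l=0$ and $B=A-\phi_*A$ is not orientable.
\item If $n\le2$, then $(X,\om,\phi)$ is weakly real-orientable if and only if
$X^{\phi}$ is orientable.
\end{enumerate}
\end{thm}

\begin{thm}\label{GW_thm}
Let $(X,\om,\phi)$ be a compact connected real symplectic $2n$-manifold with $n\ge3$.
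All moduli spaces $\ov\fM_{g,l}(X,B;J)^{\phi}$ are orientable if and only if
$n$ is odd and $(X,\om,\phi)$ is weakly real-orientable.
In this case, a weak real orientation determines virtual fundamental classes
and thus real GW-invariants of all genera, which do not depend on~$J$.
\end{thm}

A loop~$\ga$ of real maps, possibly with nodal domains, sweeps out a class
$[\ga]\in H_3^-(X)$; see Section~\ref{transport_subs}.
The following formula is behind both theorems.

\begin{thm}\label{w1_thm}
Let $(X,\om,\phi)$ be a real symplectic manifold with oriented~$X^{\phi}$.
The holonomy of the orientations of~\eqref{LB_e} along a loop~$\ga$
is $(-1)^{\lr{\fo(TX),[\ga]}}$.
\end{thm}

The almost complex structure in Theorem~\ref{orient_thm}(2) is not generic,
and the genus may be large.
Individual moduli spaces can be orientable when the condition fails.
We do not consider real marked points.

\subsection{Previous results}

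The weakest sufficient condition for all genera that we know of in the literature is
the existence of a \textsf{twisted real orientation};
see \cite[Definition~A.1]{GI} and \cite[Definition~1.1, Theorem~1.2]{GZgeom}.
Such a structure exists if and only if there is a complex line bundle $L\lra X$ with
\begin{equation}\label{twisted_e}
w_2(TX^{\phi})=w_2(L)|_{X^{\phi}}\qquad\hbox{and}\qquad
\La_{\C}^{\top}(TX,\tnd\phi)\approx L\otimes_{\C}\phi^*\ov L,
\end{equation}
where the conjugation on the right interchanges the factors.
The real orientations of~\cite{GZ} correspond to the case in which $L$ has a conjugation.
We recover the orientability statements of these papers, but do not compare the signs.

Holonomy formulas were found by Georgieva~\cite{Ge} for bordered domains and
by Georgieva and Zinger~\cite{GZcross} for domains with crosscaps.
For smooth symmetric surfaces, Cr\'etois~\cite{Cr} expressed the action of any automorphism
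of a real bundle pair on the determinant line through Pin structures and an auxiliary divisor.
These are the closest antecedents of Theorem~\ref{w1_thm},
which includes nodal domains and involves a single class on the target.

From~\cite{GZ} we use the determinant line bundles over families of nodal surfaces
and the description of the orientation bundle of the real Deligne-Mumford space.
The idea of stabilizing by $W\oplus\si^*\ov W$ is from~\cite{GI},
and the conjugation sign in Lemma~\ref{sign_lmm} is noted in \cite[Section~3.1]{GZgeom}.
Our use of halves of the domain resembles the holonomy of gerbes
over unoriented surfaces in~\cite{SSW}.
Section~\ref{top_subs} adapts the stabilization argument for maps of surfaces
in~\cite{Liv,DT}.
Section~\ref{hol_subs} uses the twist of Nash~\cite{Nash},
in the spirit of Gromov's $h$-principle for symplectic immersions~\cite{Gr}.

\section{Examples, properties, and applications}\label{eg_sec}

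The class~\eqref{fo_e} is natural, and it is additive under direct sums.
Thus, products of weakly real-orientable manifolds are weakly real-orientable.
By Theorem~\ref{orient_thm}(3), real GW-invariants are therefore defined for the product of
a smooth symmetric surface with any compact real symplectic fourfold whose real locus
is orientable or empty.

If $X^{\phi}=\emptyset$, then $\fo(TX)=\textnormal{Sq}^1\bar c(TX)$ by Wu's formula.
This vanishes if $\bar c(TX)$ is a square, which confirms a suggestion in
\cite[Section~1]{GZor} for targets without real points.
The three statements below are proved in Section~\ref{egpf_sec}.

\begin{prp}\label{compare_prp}
A real symplectic manifold with a twisted real orientation is weakly real-orientable.
The converse holds if $X$ is compact and connected, $H_1(X;\Z)=0$,
and $H_2(X;\Z)$ has no 2-torsion.
\end{prp}

For such~$X$, the sufficient condition of~\cite{GI} is thus also necessary.
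This settles the orientability problem for complete intersections.

\begin{crl}\label{CI_crl}
Let $X\subset\P^{N-1}$ be a smooth complete intersection of multi-degree $(a_1,\ldots,a_k)$
and odd complex dimension at least~3, preserved by the standard conjugation~$\phi$.
Let $x\in H^1(X^{\phi};\Z_2)$ be the hyperplane class.
All moduli spaces $\ov\fM_{g,l}(X,B;J)^{\phi}$ are orientable if and only~if
$$\sum_{i=1}^ka_i\equiv N\mod2\qquad\hbox{and}\qquad
\bigg(\sum_{i=1}^k\lfloor a_i/2\rfloor\bigg)x^2=0\in H^2(X^{\phi};\Z_2).$$
\end{crl}

The second condition fails for every real cubic threefold, because $x^3\neq0$ on its real locus.
In general, twisted real orientations are not necessary.

\begin{prp}\label{eg_prp}
There exist a real Enriques surface~$Y$ and a real genus~1 curve~$T$ such that
$Y\times T$ is weakly real-orientable, but has no twisted real orientation.
For some weak real orientation, its genus~1 real GW-invariant of degree
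$[\textnormal{pt}\times T]$ is nonzero.
\end{prp}

\section{Outline of the main proofs}

By the results of~\cite{GZ} recalled in Section~\ref{det_subs},
orienting~\eqref{LB_e} is equivalent to orienting the relative determinant of~$u^*TX$.
A line bundle as in~\eqref{twisted_e} need not exist over~$X$,
but it does exist over the domain of each map if $X^{\phi}$ is orientable.
We encode it by an integer cocycle~$\la$, which orients the relative determinant.
Lemma~\ref{sign_lmm} shows that the dependence on~$\la$ is cancelled by the sign
$(-1)^{\la(e)}$, where $e$ is a chain covering half of the domain.
The remaining dependence on~$e$ is topological and is measured by~\eqref{fo_e}.
This gives Theorem~\ref{w1_thm} and the sufficiency of the condition.
All nodal domains are treated at once.

The necessity takes two steps.
Proposition~\ref{top_prp} shows that enough classes in~$H_3^-(X)$ are swept out by loops of
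continuous real maps.
These loops pass through nodal domains, so that their real loci can sweep out an arbitrary surface.
Proposition~\ref{hol_prp} deforms such a loop into one that is holomorphic for a single~$J$.
This step requires $n\ge3$.
For $n=2$, a bordism argument shows that $\fo(TX)$ always vanishes on~$H_3^-(X)$.

\section{Notation and review}

\subsection{Invariant and anti-invariant chains}

Let $(Z,\phi)$ be a space with an involution which has the equivariant homotopy type
of a $G$-CW complex.
Let $C_k(Z)$ be the group of integer singular chains and $C_k^{\pm}(Z)$
the subgroup on which $\phi_*=\pm1$.
A singular simplex preserved by~$\phi$ lies in~$Z^{\phi}$, and so
$C_*(Z,Z^{\phi})$ is free over~$\Z[G]$.
It follows that $H_*^-(Z)$ is the homology of~$C_*^-(Z)$.
Similarly, the anti-invariant integer cochains compute $H_G^*(Z,Z^{\phi};\wt\Z)$,
and the invariant mod~2 cochains vanishing on~$Z^{\phi}$ compute $H_G^*(Z,Z^{\phi};\Z_2)$.
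The pairing of such a cochain~$a$ with $e-\phi_*e$ is~$a(e)$.

Let $|Z|$ be the $G$-CW complex with one cell for each singular simplex.
The projection $|Z|\lra Z$ is an equivariant homotopy equivalence.
A \textsf{1-frame} for a real bundle pair $(V,\vph)$ over~$Z$ is a trivialization
of the pullback pair over the 1-skeleton of~$|Z|$.
It orients~$V^{\vph}$, and every orientation arises in this way.
The obstructions to extending it, in $\pi_1(\GL_n\C)$ and in the stable group $\pi_1(\GL^+\R)$,
are cocycles
$$c\in C^2(Z;\Z),\quad\phi^*c=-c,\qquad w\in C^2(Z^{\phi};\Z_2).$$
The first represents $c_1(V)$ and, modulo~2, $\bar c(V)$.
The second represents $w_2(V^{\vph})$. Define
\begin{equation}\label{fw_e}
\fw\colon C_2^+(Z)\lra\Z_2,\qquad\fw(e+\phi_*e+e')=c(e)+w(e')\quad
\forall\,e\in C_2(Z),~e'\in C_2(Z^{\phi}).
\end{equation}
This is well-defined because $c$ vanishes on~$Z^{\phi}$.
All these objects pull back under real maps.
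For each component $Z_i^{\phi}$ of~$Z^{\phi}$, let $1_i\in H^0(Z^{\phi};\Z_2)$
be its indicator function and
$$\kappa_i=\delta(t^21_i)\in H^3_G(Z,Z^{\phi};\Z_2).$$

\begin{lmm}\label{fo_lmm}
If $y\in C_3(Z)$ and $\prt y\in C_2^+(Z)$, then $\lr{\fo(V),[y-\phi_*y]}=\fw(\prt y)$.
Reversing the orientation of~$V^{\vph}$ over~$Z_i^{\phi}$ changes $\fo(V)$ by~$\kappa_i$.
\end{lmm}

\begin{proof}
Choose a mod~2 cochain~$b_1$ vanishing on~$Z^{\phi}$ with $b_1+\phi^*b_1=c$.
Let $b_2$ be the extension of~$w$ by zero.
The connecting homomorphism for $0\to\Z_2\to\Z_2[G]\to\Z_2\to0$ is the product with~$t$.
Thus, $\delta b_1$ represents $t\cup\bar c(V)$, while $\delta b_2$ represents $\delta w_2(V^{\vph})$.
Since $b_1+b_2$ restricts to~$\fw$ on~$C_2^+(Z)$, the first claim follows.

Over $Z_i^{\phi}\times BG$, the plane bundle induced by $\La_{\C}^{\tp}V$ is the sum of
a trivial line and a line with $w_1=t$.
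The difference class of the sections $\pm1$ of the first summand is thus~$t$.
Hence $\bar c(V)$ changes by $\delta(t1_i)$.
\end{proof}

\subsection{Determinant lines}\label{det_subs}

For a rank~$n$ real bundle pair~$V$ over a symmetric Riemann surface, let $D_V$ be
a real Cauchy-Riemann operator on~$V$ and
$$\rdet D_V=(\det D_V)\otimes(\det\dbar_{\C})^{\otimes n}$$
be its \textsf{relative determinant}. We use two facts from~\cite{GZ},
neither of which involves a real orientation on the target.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The lines $\det D_V$ form a line bundle over the base of a real flat family of nodal surfaces.
Homotopy classes of isomorphisms and direct sum decompositions of real bundle pairs induce
homotopy classes of isomorphisms of these line bundles; see \cite[Section~4.3, Appendix~A]{GZ}.
\item\label{DM_it} The line bundle
$\La_{\R}^{\tp}(T\R\ov{\mathcal M}_{g,l})\otimes\det\dbar_{\C}$ over the real Deligne-Mumford space
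has a canonical orientation, compatible with forgetting conjugate pairs of points.
Consequently, the orientation bundle of~\eqref{LB_e} is canonically that of $\rdet D_{u^*TX}$;
see Propositions~5.9 and~6.1 and the proof of Theorem~1.3 in~\cite{GZ}.
\end{enumerate}
We fix the sign conventions for determinant lines once and for all.
Bundles and maps may be merely continuous, as smooth approximations are unique up to homotopy.

For a complex vector bundle~$W$, let $H(W)=W\oplus\si^*\ov W$ with the conjugation
interchanging the summands.
The projection to~$W$ identifies the real sections of~$H(W)$ with all sections of~$W$.
Thus, $\det D_{H(W)}$ has a \textsf{complex orientation}, which is continuous in families.

An \textsf{elementary family} is a family of symmetric Riemann surfaces over a ball,
induced from a flat family, whose total space~$Z$ equivariantly deformation retracts onto a fiber.
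Examples are products $\Si\times[0,1]$ and real flat families over small balls.
Such a space~$Z$ is equivalent to a two-dimensional $G$-CW complex.
Its homology and cohomology groups of degree~3 considered above thus vanish,
and $H_2^-(Z)\lra H_2(Z;\Z)$ is injective.

A \textsf{half} of~$\Si$ is a chain $e\in C_2(\Si)$ such that $e-\si_*e$ is a cycle
representing~$[\Si]$.
One is obtained by taking a triangle from each conjugate pair in an equivariant triangulation.
The fibers of an elementary family are homologous in~$Z$.
Thus, any halves $e_0,e_1$ of any two fibers satisfy
\begin{equation}\label{halves_e}
e_1-e_0=z+\prt y\qquad\hbox{for some}\quad z\in C_2^+(Z),~y\in C_3(Z).
\end{equation}

\section{Weak real orientations on real bundle pairs}

Let $\cH(X)=\{e\in C_2(X)\colon\prt e\in C_1^+(X)\}$.

\begin{dfn}\label{wro_dfn}
A \textsf{weak real orientation} on a real bundle pair $(V,\vph)$ over $(X,\phi)$ consists of
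a 1-frame and a function $\theta\colon\cH(X)\lra\Z_2$ such that
$$\theta(e+z+\prt y)=\theta(e)+\fw(z)\qquad\forall\,e\in\cH(X),~z\in C_2^+(X),~y\in C_3(X).$$
A weak real orientation on $(X,\om,\phi)$ is one on $(TX,\tnd\phi)$.
\end{dfn}

The homomorphism $\cH(X)\lra H_2^-(X)$, $e\mapsto[e-\phi_*e]$, is onto, with kernel
$C_2^+(X)+\prt C_3(X)$.
By Lemma~\ref{fo_lmm}, the rule $z+\prt y\mapsto\fw(z)$ is well-defined on this kernel
if and only if $\fo(V)$ vanishes on~$H_3^-(X)$.
This is therefore the condition for $\theta$ to exist.
The choices of~$\theta$ for a given 1-frame form a torsor over the functions $H_2^-(X)\lra\Z_2$.

\begin{prp}\label{transport_prp}
Let $(V,\vph)$ be a real bundle pair over $(X,\phi)$ with a 1-frame.
A real map $u\colon\Si\lra X$ and a half~$e$ of~$\Si$ determine an orientation $\ori(u,e)$ of
$\rdet D_{u^*V}$, naturally under isomorphisms of the domain, with the following property.
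If $u\colon Z\lra X$ is a real map from an elementary family and
$e_0,e_1$ are halves of fibers $\Si_0,\Si_1$ related by~\eqref{halves_e}, then
the transport of $\ori(u|_{\Si_0},e_0)$ to~$\Si_1$ is
$(-1)^{\fw(u_*z)}\ori(u|_{\Si_1},e_1)$.
\end{prp}

\subsection{Orientations induced by splittings}

Let $(V,\vph)$ be a rank~$n$ real bundle pair with a 1-frame over an elementary family $(Z,\si)$.
A \textsf{splitting} is a cocycle $\la\in C^2(Z;\Z)$ such that
$$\la-\si^*\la=c\qquad\hbox{and}\qquad\la|_{Z^{\si}}\equiv w\mod2.$$
In particular, $\la\equiv\fw$ on $C_2^+(Z)$.

\begin{lmm}\label{split_lmm}
A splitting exists. Any two splittings differ by $\nu+\si^*\nu$ for an integer cocycle~$\nu$.
\end{lmm}

\begin{proof}
Let $b=b_1+b_2$ be as in the proof of Lemma~\ref{fo_lmm}.
Since $H^3_G(Z,Z^{\si};\Z_2)=0$, we can make $b$ a cocycle by adding an invariant cochain
vanishing on~$Z^{\si}$.
Since $H^3(Z;\Z)=0$, it is then the reduction of an integer cocycle~$\la$.
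We have $c-\la+\si^*\la=2\mu$ for an anti-invariant cocycle~$\mu$,
which necessarily vanishes on~$Z^{\si}$. Thus, $\la+\mu$ is a splitting.

The difference of two splittings is invariant, and it is even on~$Z^{\si}$.
It is thus $\nu+\si^*\nu$ for a cochain~$\nu$.
The cocycle $\delta\nu$ is anti-invariant.
Since $H^3_G(Z,Z^{\si};\wt\Z)=0$, we can make $\nu$ a cocycle by subtracting
an anti-invariant cochain.
\end{proof}

For an integer 2-cocycle~$\nu$, let $L_{\nu}\lra|Z|$ be a complex line bundle trivialized
over the 1-skeleton with obstruction cocycle~$\nu$.
Given a splitting~$\la$, choose a rank~3 complex vector bundle $W\lra|Z|$ trivialized over
the 1-skeleton with obstruction cocycle~$-\la$, such as $L_{-\la}\oplus\C^2$.
The trivializations give an isomorphism of real bundle pairs
\begin{equation}\label{Psi_e}
\Psi\colon V\oplus H(W)\lra\C^n\oplus H(\C^3)
\end{equation}
over the 1-skeleton.
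The obstruction to extending it is $c-\la+\si^*\la=0$ on the free 2-cells
and $w-\la\equiv0$ on the fixed ones.
Since $\pi_2$ vanishes for $\GL_m\C$ and $\GL_m\R$, the isomorphism $\Psi$ extends over
the 3-skeleton, and its extension over the 2-skeleton is unique up to homotopy.

As $Z$ is equivalent to a two-dimensional complex, the projection from the 3-skeleton to~$Z$
has an equivariant homotopy section.
This section is unique up to homotopy and can be pushed into the 2-skeleton.
Pulling back by it, we obtain a bundle~$W$ and a homotopy class of
isomorphisms~\eqref{Psi_e} over~$Z$.
Together with the complex orientations for $H(W)$ and $H(\C^3)$, this determines
a continuous orientation $\ori(\la)$ of $\rdet D_V$ over the base of the family.

If $W'$ is another choice, the identification of $W$ with~$W'$ over the 1-skeleton
extends over the 3-skeleton.
It preserves the complex orientations, and it intertwines the isomorphisms~\eqref{Psi_e}
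up to homotopy over the 2-skeleton.
Thus, $\ori(\la)$ does not depend on~$W$.
By the uniqueness statements above, it is compatible with restriction to fibers.

\begin{lmm}\label{sign_lmm}
If $Z$ is a single symmetric surface~$\Si$, $\la$ is a splitting, and $\nu$ is an integer cocycle,
then
$$\ori(\la+\nu+\si^*\nu)=(-1)^{\lr{\nu,[\Si]}}\ori(\la).$$
\end{lmm}

\begin{proof}
Let $L=L_{\nu}$. The obstruction cocycle of $\si^*\ov L$ is $-\si^*\nu$.
We can thus compute $\ori(\la)$ and $\ori(\la+\nu+\si^*\nu)$ using
$$W=L_{-\la}\oplus L^*\oplus L\qquad\hbox{and}\qquad W'=L_{-\la}\oplus L^*\oplus\si^*\ov L,$$
respectively.
Interchanging the summands gives an isomorphism $H(L)\approx H(\si^*\ov L)$.
In the trivializations over the 1-skeleton, it becomes the analogous automorphism of~$H(\C)$.
The isomorphism~\eqref{Psi_e} for~$W'$ is therefore obtained from that for~$W$
by composing with these two interchanges.

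On sections of~$L$, the first interchange is the $\C$-antilinear map $\xi\mapsto\xi\circ\si$.
It multiplies the complex orientation by $-1$ raised to the complex index,
i.e.~by $(-1)^{\deg L+1-g}$.
The second interchange contributes $(-1)^{1-g}$.
The product is $(-1)^{\deg L}$.
\end{proof}

\subsection{Transport of orientations}\label{transport_subs}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{transport_prp}}}]
Choose a splitting~$\la$ for~$u^*V$ and set
$$\ori(u,e)=(-1)^{\la(e)}\ori(\la).$$
Since $(\nu+\si^*\nu)(e)\equiv\lr{\nu,[\Si]}$ modulo~2, Lemmas~\ref{split_lmm} and~\ref{sign_lmm}
show that this does not depend on~$\la$.
For a family, choose~$\la$ over all of~$Z$.
The orientation $\ori(\la)$ is continuous, and
$\la(e_1)-\la(e_0)=\la(z)\equiv\fw(u_*z)$.
\end{proof}

A stable real map close to~$u$ has as its domain a fiber of a flat deformation of the domain of~$u$.
It is $C^0$-close to the composition of~$u$ with the collapsing map,
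and is joined to this composition by a short equivariant geodesic homotopy.
Thus, transport of orientations in the moduli space, or in a Kuranishi chart for it,
is a composition of transports in elementary families.

\begin{crl}\label{orient_crl}
A weak real orientation on $(V,\vph)$ determines an orientation of $\rdet D_{u^*V}$
for every real map~$u$ from a symmetric Riemann surface.
It is invariant under isomorphisms and continuous in~$u$, including across all nodal degenerations.
\end{crl}

\begin{proof}
Take $(-1)^{\theta(u_*e)}\ori(u,e)$.
By Proposition~\ref{transport_prp} and Definition~\ref{wro_dfn}, this is independent of~$e$
and is preserved by transport in elementary families.
\end{proof}

Up to homotopy through continuous real maps, a loop~$\ga$ is a concatenation of paths in
elementary families $u_j\colon Z_j\lra X$, $j=1,\ldots,m$.
The $j$-th path runs from a fiber~$\Si_{j-1}$ to a fiber~$\Si_j$, and $\Si_m=\Si_0$.
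Choose halves~$e_j$ of~$\Si_j$ with $e_m=e_0$ and write $e_j-e_{j-1}=z_j+\prt y_j$ in~$Z_j$.
The chain $y=\sum u_{j*}y_j$ satisfies
\begin{equation}\label{sweep_e}
\prt y=-\sum_{j=1}^mu_{j*}z_j\in C_2^+(X).
\end{equation}
The class \textsf{swept out} by the loop is $[\ga]=[y-\phi_*y]\in H_3^-(X)$.

\section{Loops of real holomorphic maps}

In Sections~\ref{top_subs} and~\ref{hol_subs}, $X$ is compact and connected and $n\ge3$.

\begin{dfn}
A \textsf{regular family} over a circle or an interval is a compact space~$M$
with an involution~$\si$, an invariant map~$\pi$ to the base with connected fibers~$\Si_s$,
and a finite set of \textsf{nodes} such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item near each node, $M$ is $\{z\in\C^2\colon Q(z)\in\R\}$ for a nondegenerate real
quadratic form~$Q$, with $\si(z)=\bar z$ and $\pi=\textnormal{const}+Q$;
\item away from the nodes, $M$ is a smooth 3-manifold, $\pi$ is a submersion,
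and the fibers have orientations which are reversed by~$\si$ and are complex near the nodes.
\end{enumerate}
Let $F=M^{\si}$. A real map $u\colon M\lra X$ is \textsf{admissible} if $u|_F$ is a smooth embedding
and $(\Si_s-F)/\si$ is connected for every~$s$.
We use the same term if $M$ is a single smooth symmetric surface.
\end{dfn}

Suppose the base is a circle.
With a fiberwise complex structure which is reversed by~$\si$ and standard near the nodes,
a real map~$u$ defines a loop~$\ga$ of real maps.
The restrictions of~$M$ to short arcs are elementary families.
Taking the chains $e_j$ and~$y_j$ from an equivariant triangulation,
we see that $[\ga]=u_*[M]$, where $[M]\in H_3^-(M)$ is the fundamental class.

\subsection{Families in a prescribed homology class}\label{top_subs}

A real map to~$X$ from a space~$P$ with a free involution induces a map $P/G\lra X_G$.
Conversely, a map to~$X_G$ gives a real map from the induced double cover.
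We call a map $f\colon P\lra X_G$ from a compact manifold \textsf{twisted-oriented}
if $f^*\wt\Z$ is identified with the orientation system of~$P$.
Since $\Omega_j^{SO}=0$ for $j=1,2,3$, the bordism groups of such maps agree with
the $\wt\Z$-homology groups in dimensions up to~3. The same holds for subspaces and pairs.

\begin{lmm}\label{fill_lmm}
Let $\Ga$ be a closed 1-manifold, $v\colon\Ga\lra X^{\phi}$ be null-homologous modulo~2,
and $A\in H_2(X;\Z)$.
There exist a smooth symmetric surface~$\Si$ with $\Si^{\si}=\Ga$ and a real map
$\Si\lra X$ of degree $A-\phi_*A$ extending~$v$ such that $(\Si-\Ga)/\si$ is connected
and its fundamental group maps onto~$\pi_1(X_G)$.
\end{lmm}

\begin{proof}
Extend $v$ to a map $S\lra X^{\phi}$, where $S$ is a compact surface with boundary~$\Ga$
and no closed components.
Take the orientation double cover of~$S$ and identify the two copies of~$\Ga$.
The result maps to~$X$ through~$S$ and so with degree~0.
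Add a closed oriented surface representing~$A$, together with its conjugate.
Then attach conjugate pairs of thin tubes away from~$\Ga$, mapped to paths in~$X$.
This does not change the degree.
Finitely many tubes suffice to connect the quotient and to realize generators of~$\pi_1(X_G)$.
Since $\pi_1(X_G)$ maps onto~$G$, the surface itself is then connected.
\end{proof}

\begin{prp}\label{top_prp}
Suppose $A\in H_2(X;\Z)$, $\eta\in H_3^-(X)$, and $\lr{\kappa_i,\eta}=0$ for all~$i$.
There exist a regular family~$M$ over~$S^1$ and an admissible map $u\colon M\lra X$
of fiberwise degree $A-\phi_*A$ with $u_*[M]=\eta$.
\end{prp}

\begin{proof}
(1) \emph{The fixed locus.}
The cellular complex of~$BG$ with coefficients in~$\wt\Z$ is a direct sum of complexes
$\Z\stackrel{2}{\lra}\Z$, with homology in the even degrees. Thus,
\begin{equation}\label{H2_e}
H_2(X^{\phi}\!\times\!BG;\wt\Z)\approx H_2(X^{\phi};\Z_2)\oplus H_0(X^{\phi};\Z_2),
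\end{equation}
by the projection to~$X^{\phi}$ and the pairings with the classes~$t^21_i$.
By assumption, the second component of~$\prt\eta$ vanishes.
The first is represented by an embedded closed surface $F\subset X^{\phi}$.
Indeed, $F$ is the zero set of a section of a line bundle if $n=3$;
if $n\ge4$, we use general position and resolve any double points.

(2) \emph{A family over an interval.}
Choose a Morse function $h\colon F\lra(0,1)$ with the minima, saddles, and maxima
at the levels $\frac14$, $\frac12$, and~$\frac34$, respectively.
The level set $h^{-1}(\frac12)$ is the image of an immersed closed 1-manifold~$\Ga$,
and it bounds modulo~2.
Apply Lemma~\ref{fill_lmm} to~$\Ga$ and identify the two preimages of each saddle.
This gives a real map from a nodal symmetric surface~$\Si_{1/2}$ with fixed locus~$h^{-1}(\frac12)$.

At each saddle, choose coordinates with $h=\frac12+x_1x_2$ and extend them to
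orientation-compatible equivariant coordinates $z_1,z_2$ on the two branches of~$\Si_{1/2}$.
Smooth the node by $z_1z_2=s-\frac12$.
The fixed circles of the smoothed surfaces are the components of~$h^{-1}(s)$.
Continue the family in both directions, collapsing these circles through the models
$z_1^2+z_2^2=s-\frac14$ and $z_1^2+z_2^2=\frac34-s$.
We obtain a regular family $N\lra[0,1]$ with fixed locus~$F$.
It contains a product $K\times[0,1]$, where $K$ is the complement in~$\Si_{1/2}$
of a neighborhood of the fixed locus. All spaces $(\Si_s-F)/\si$ are connected.

Up to homotopy, $N$ is obtained from~$\Si_{1/2}$ by attaching the vanishing disks of the nodes
at the levels $\frac14$ and~$\frac34$. These disks are the components of $F-h^{-1}(\frac12)$.
Thus, the inclusion $\Si_{1/2}\cup F\subset N$ is an equivariant homotopy equivalence,
and the real map on $\Si_{1/2}\cup F$ extends to~$N$.
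The closed connected surfaces $S_0=\Si_0/\si$ and $S_1=\Si_1/\si$ have the same
Euler characteristic.
Both contain~$K/\si$, and so their fundamental groups map onto~$\pi_1(X_G)$.

(3) \emph{A bordism between the ends.}
Remove an invariant regular neighborhood of~$F$ from~$N$ and divide by~$\si$.
We obtain a twisted-oriented 3-manifold $N^{\circ}\lra X_G$ with boundary
$S_0\sqcup S_1\sqcup\wt F$, where $\wt F$ maps to $X^{\phi}\times BG$
through the retraction onto~$F$.
Near a node, $N=\{x+\fI y\colon Q(x,y)=0\}$, with $Q(\cdot,\cdot)$ the associated bilinear form.
Thus, $\wt F$ is locally
$$\big\{(x,[y])\in\R^2\times\R\P^1\colon Q(x,y)=0\big\},$$
i.e.~$\wt F$ is the real blowup of~$F$ at the critical points of~$h$.
Each component of~$\wt F$ therefore has even Euler characteristic.
Since $t|_{\wt F}=w_1(\wt F)$, the class $t^2$ vanishes on each component.
By~\eqref{H2_e}, $[\wt F]=\prt\eta$.

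It follows that $\eta$ is represented by a twisted-oriented 3-manifold~$P$ with $\prt P=\wt F$.
Gluing $P$ to~$-N^{\circ}$ along~$\wt F$ gives a bordism $f\colon W\lra X_G$ between $S_0$ and~$S_1$
such that $N^{\circ}\cup W$ represents~$\eta$.
After taking interior connected sums, we can assume that $W$ is connected.

(4) \emph{Replacing the bordism by a homotopy.}
A handle decomposition without 0- and 3-handles gives $W=W_0\cup_SW_1$,
where $W_i$ is a collar on~$S_i$ with 1-handles attached.
Since $\chi(S_0)=\chi(S_1)$, the number~$k$ of handles is the same for both.
Fix a disk $\Delta\subset K/\si$.
As $\pi_1(S_i)$ maps onto~$\pi_1(X_G)$, we can move the feet of the handles along paths in~$S_i$
into~$\Delta$ so that the core of each handle, closed up in~$\Delta$, is null-homotopic in~$X_G$.
These loops preserve the orientation, because $w_1(W)=f^*t$.
Thus, $W_i$ is the boundary connected sum of the collar with an orientable handlebody of genus~$k$
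on which $f$ is null-homotopic.
Hence $f|_{W_i}$ is homotopic relative to~$S_i$ to $f\circ r_i$,
where $r_i\colon W_i\lra S_i$ is the retraction collapsing the handlebody.
Restricting the two homotopies to~$S$ gives a homotopy between $f\circ r_1|_S$ and $f\circ r_0|_S$.

Take the fiberwise connected sum of~$N$ with a conjugate pair of genus~$k$ surfaces
along the preimages of $\Delta\times[0,1]$.
Map the resulting family~$N'$ to~$X$ by collapsing the new summands.
The quotients of the ends of~$N'$, with their maps, are $(S,f\circ r_i|_S)$.
The double cover of the above homotopy thus closes~$N'$ up to a regular family~$M$ over~$S^1$
with an admissible map~$u$.
Up to homotopy, the map from $N^{\circ}\cup W$ and the map representing $u_*[M]$
both factor through the space obtained by attaching $S\times[0,1]$ to~$N^{\circ}$
by $r_0|_S$ and~$r_1|_S$.
Their fundamental classes have the same image there, and so $u_*[M]=\eta$.
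\end{proof}

\subsection{Making a family holomorphic}\label{hol_subs}

For symplectic planes $P,P'$ in a symplectic vector space, with symplectic bases
$(v_1,v_2)$ and $(v_1',v_2')$, let
$$\rho(P,P')=\det\big(\om(v_i,v_j')\big).$$
For complex lines in~$\C^n$ spanned by unit vectors $v,v'$, this equals $|\lr{v,v'}|^2$.

\begin{lmm}\label{planes_lmm}
If $0<\rho(P,P')<1$, then some $\om$-compatible complex structure preserves both $P$ and~$P'$.
\end{lmm}

\begin{proof}
Let $a=\sqrt{\rho(P,P')}$. After changing the symplectic bases, we can assume that
$$\om(v_1,v_1')=\om(v_2,v_2')=0,\qquad\om(v_1,v_2')=\om(v_1',v_2)=a.$$
The Pfaffian of $\om$ on the four vectors is $1-a^2$, and so they form a basis of a symplectic subspace.
Set $Jv_1=v_2$ and $Jv_1'=v_2'$.
The form $\om(\cdot,J\cdot)$ is symmetric, and its matrix has eigenvalues $1\pm a>0$.
Extend $J$ over the symplectic complement.
\end{proof}

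\begin{prp}\label{hol_prp}
Let $M$ be a regular family over~$S^1$ or a smooth symmetric surface.
Every admissible map $u\colon M\lra X$ of fiberwise degree~$B$ with $\om(B)>0$ is
equivariantly homotopic, relative to~$F$, to a map which is $J$-holomorphic on every fiber
for a single $J\in\cJ_{\om}^{\phi}$ and some fiberwise complex structure.
\end{prp}

\begin{proof}
We treat the case of a family.
For a surface, the same argument applies, with no nodes and no double points.
All modifications are made equivariantly.
Let $P_p\subset T_{u(p)}X$ denote the image of the tangent plane of the fiber at~$p$.

(1) \emph{Near the real locus of $X$.}
A neighborhood of~$X^{\phi}$ is equivariantly symplectomorphic to a neighborhood
of the zero section in~$T^*X^{\phi}$.
Thus, coordinates on~$X^{\phi}$ extend to Darboux coordinates in~$\C^n$
in which $\phi$ is the conjugation.
At the image of each node, choose them so that $u|_F$ is the inclusion $\R^2\subset\R^n$.
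Redefine $u$ near the node as the inclusion $\C^2\subset\C^n$.
Choose $J_0\in\cJ_{\om}^{\phi}$ and a fiberwise complex structure, both standard in these charts.
Redefine $u$ near the rest of~$F$ so that its fiberwise differential along~$F$ is complex linear.
On a neighborhood of~$F$, the map~$u$ is now injective, it is an immersion away from the nodes,
$u^*\om$ is positive on the fibers, and only $F$ is mapped to~$X^{\phi}$.

Make $u$ smooth and transverse to~$X^{\phi}$ on $M-F$.
The set $F'=u^{-1}(X^{\phi})$ is the union of~$F$ and a finite set, which is empty unless $n=3$.
At $p\in F'-F$, the map $\textnormal{Im}\,u$ is a local diffeomorphism in a chart as above.
Choose an oriented basis of the fiber tangent plane whose image $(y_1,y_2)$ under
$\tnd\,\textnormal{Im}\,u$ is orthogonal, with $|y_1|=1$ and $|y_2|=2$.
Change $\textnormal{Re}\,u$ near~$p$ so that $\tnd u$ takes this basis to
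$(v,\fI v)$, where $v=y_2+\fI y_1$.
This does not change~$F'$. Now $u^*\om$ is positive on the fibers near~$p$, and
\begin{equation}\label{rho_e}
\rho(P_p,P_{\si(p)})=\rho(\C v,\C\bar v)=9/25.
\end{equation}

(2) \emph{Making the fibers symplectic.}
In this step, all forms are restricted to the fibers.
Let $\Omega_0$ be an anti-invariant area form.
Let $\beta$ be an invariant cutoff function equal to~1 near~$F'$, with support so small that
$u^*\om>0$ on it and $\int_{\Si_s}\beta u^*\om<\om(B)$ for all~$s$.
There is a smooth positive function $\epsilon(s)$ for which the area form
$$\Omega=\beta u^*\om+\epsilon(s)(1-\beta)\Omega_0$$
has integral $\om(B)$ over each fiber.
The difference $\Omega-u^*\om$ is a compactly supported density of integral~0
on each of the connected surfaces $(\Si_s-F')/\si$.
It thus equals $\tnd\alpha$ for an anti-invariant 1-form~$\alpha$ with compact support in $M-F'$.
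Such a form is found locally in~$s$ and then patched by a partition of unity on the base.

By a partition of unity on~$M$, $\alpha$ is a finite sum of forms $\alpha'-\si^*\alpha'$
with $\alpha'=f\,\tnd y$ supported inside a coordinate cube $\{(x,y,s)\}$ in $M-F'$.
We can assume that each cube is disjoint from its conjugate and is mapped into a Darboux chart.
If $\zeta$ is a cutoff function equal to~1 on the support of~$f$, then
$2f=(\zeta+f/2)^2-(\zeta-f/2)^2$.
We can therefore assume that $\alpha'=\pm\frac12r^2\tnd y$ with $r$ smooth and supported inside the cube.

Consider one such term.
After a $C^{\infty}$-small perturbation, $u_x\neq0$ on the cube, because $3<2n$.
Choose a unit vector field~$\xi$ in the Hermitian complement of~$u_x$ which is parallel
in the $x$-direction for the projected connection. Thus, $\xi_x\in\C u_x$.
For large~$m$, set
$$\wt u=u+m^{-1/2}\,r\,\textnormal{e}^{\pm\fI my}\xi.$$
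Then
$$\wt u_x=u_x+m^{-1/2}\textnormal{e}^{\pm\fI my}(r_x\xi+r\xi_x),\qquad
\wt u_y=u_y\pm\fI m^{1/2}r\,\textnormal{e}^{\pm\fI my}\xi+O(m^{-1/2}).$$
Since $\C u_x$ is $\om$-orthogonal to~$\C\xi$,
$$\om(\wt u_x,\wt u_y)=\om(u_x,u_y)\pm rr_x+O(m^{-1/2}).$$
Thus, a $C^0$-small change of~$u$ adds $\tnd\alpha'$ to~$u^*\om$ up to an arbitrarily small error.
Treating the terms one after another, we make $u^*\om$ close to~$\Omega$ and so positive.
The set $u^{-1}(X^{\phi})$ and the map near it are unchanged.

(3) \emph{Double points.}
Perturb $u$ generically, by a $C^1$-small amount, outside a small neighborhood of~$F$.
It becomes an immersion away from the nodes, and $u(M-F)$ misses~$u(F)$.
If $n\ge4$, $u$ is injective.
If $n=3$, it has finitely many transverse double points and no triple points.
We arrange that
\begin{equation}\label{good_e}
0<\rho(P_p,P_{p'})<1\qquad\hbox{whenever}\quad u(p)=u(p'),~p\neq p'.
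\end{equation}
If $p'=\si(p)$, this holds by~\eqref{rho_e}, as the condition is open.

Suppose $p'\neq\si(p)$.
The kernel of $u^*\om$ on~$M$ is transverse to the fibers.
There are thus coordinates $(x,y,s)$ centered at~$p$, with $s$ the base coordinate,
in which $u^*\om=\tnd x\wedge\tnd y$.
By genericity, the map $T_pM\lra P_{p'}^*$ given by~$\om$ is onto and does not vanish on~$\prt_s$.
Let $P(a,b)$ be the image under~$\tnd u$ of the span of $\prt_x+a\prt_s$ and $\prt_y+b\prt_s$.
The function $\rho(P(a,b),P_{p'})$ is then affine and nonconstant.
Choose $(a,b)$ at which it equals~$\frac12$.

Let $q(x,y)$ be a $C^0$-small function with small support such that $q(0)=0$ and $\tnd_0q=(a,b)$.
Let $\zeta(s)$ be a fixed cutoff function equal to~1 near~0. The map
$$\psi(x,y,s)=\big(x,y,s+\zeta(s)q(x,y)\big)$$
is a diffeomorphism isotopic to the identity, and it preserves $\tnd x\wedge\tnd y$.
Replacing $u$ by $u\circ\psi$ preserves the image and the positivity on the fibers,
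and it replaces $P_p$ by~$P(a,b)$. This achieves~\eqref{good_e}.

(4) \emph{The almost complex structure.}
Let $\iota_p$ be the symplectic involution of $T_{u(p)}X$ equal to $-1$ on~$P_p$
and to~$1$ on its symplectic complement.
Near each point of~$X$ there is a metric invariant under all~$\iota_p$.
Near the image of a node, take the standard metric.
Near a point on a single sheet, average a metric along the sheet and extend it.
At a double point, Lemma~\ref{planes_lmm} provides an inner product invariant under both involutions.
Extend it invariantly along each sheet and then to a neighborhood;
this is possible because the sheets are transverse.

Invariance is a convex condition, and $\tnd\phi$ intertwines $\iota_p$ with~$\iota_{\si(p)}$.
We thus obtain a $\phi$-invariant metric on~$X$ which is invariant under all~$\iota_p$
and standard near the images of the nodes.
The polar decomposition of~$\om$ in this metric gives $J\in\cJ_{\om}^{\phi}$.
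By naturality, $J$ commutes with each~$\iota_p$ and so preserves each~$P_p$.
We give the fibers the complex structure~$u^*J$.
\end{proof}

\subsection{Fourfolds}

\begin{prp}\label{dim4_prp}
If $X$ is compact, $n=2$, and $X^{\phi}$ is oriented, then $\fo(TX)$ vanishes on~$H_3^-(X)$.
\end{prp}

\begin{proof}
In this case, $w_2(X^{\phi})=0$.
Let $D$ be the zero set of a transverse real section of $\La_{\C}^2TX$ which is positive over~$X^{\phi}$.
Let $X^{\circ}\supset D$ be the complement of a small invariant tubular neighborhood of~$X^{\phi}$.
The manifold $X^{\circ}/\phi$ is oriented, and $D/\phi$ is dual to~$\bar c(TX)$.
By Lefschetz duality, we need to show that
$$\lr{t\cup x,[D/\phi]}=0\qquad\forall\,x\in H^1(X^{\circ}/\phi;\wt\Z).$$

Represent $x$ by a map $f\colon X^{\circ}\lra S^1\subset\C$ with $f\circ\phi=\bar f$.
The reduction of~$x$ modulo~2 classifies the quotient by conjugation of
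the double cover formed by the square roots of~$f$.
Each boundary component of $X^{\circ}/\phi$ is a circle bundle with $t\neq0$ on the fibers.
Its group $H^1(\cdot;\wt\Z)$ is therefore~$\Z_2$, represented by the constant maps~$\pm1$.
We can thus assume that $f$ extends to~$X$ and is locally constant near~$X^{\phi}$.
We can also assume that $\fI$ is a regular value of $f$ and~$f|_D$.

Let $X_-=\{\textnormal{Re}\,f\le0\}$.
Over $\{\textnormal{Re}\,f\ge0\}$, the principal square root trivializes the above cover.
Over $X_-\cap X^{\circ}$, the conjugation interchanges the two branches of the square root,
and so the cover is classified by~$t$.
Thus, $x$ reduces to the extension by zero of the class~$t$ on $(X_-\cap X^{\circ})/\phi$,
trivialized along $f^{-1}(\pm\fI)/\phi$ by the section~$f^{-1}(\fI)$.

The closed 3-manifold $f^{-1}(\fI)$ is stably complex.
Since $\Omega_3^U=0$, it bounds a stably complex 4-manifold.
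Attach this manifold and its conjugate to~$X_-$.
We obtain a closed manifold~$\wh X$ with an involution, a real bundle pair~$\wh V$ extending
$TX\oplus\C^k$ for some~$k$, and an equivariant isomorphism $T\wh X\oplus\C^k\approx\wh V$.
Extend the section to a transverse real section of $\La_{\C}^{\tp}\wh V$,
and let $S$ be the quotient of its zero set.
The double cover of~$S$ is trivial over the added part. By the previous paragraph,
$$\lr{t\cup x,[D/\phi]}=\lr{t^2,[S]}.$$
Since $S$ is a surface and the involution on its cover is free,
the quotient bundles over~$S$ satisfy
$$TS\oplus\La_{\C}^{\tp}\wh V\oplus\C^k\approx\wh V\approx\La_{\C}^{\tp}\wh V\oplus\C^{k+1}.$$
Each summand~$\C$ has total Stiefel-Whitney class $1+t$, and so $w(S)=1+t$.
By Wu's relation, $t^2=w_1(S)^2=w_2(S)=0$.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{w1_thm}}}]
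By~\ref{DM_it}, it suffices to consider $\rdet D_{u^*TX}$.
By Proposition~\ref{transport_prp} and~\eqref{sweep_e}, its holonomy along~$\ga$
is $(-1)^{\fw(\prt y)}$. The claim now follows from Lemma~\ref{fo_lmm}.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{orient_thm}}}]
Statement~(1) follows from~\ref{DM_it} and Corollary~\ref{orient_crl}.
The orientations are defined for all real maps and $\cJ_{\om}^{\phi}$ is contractible,
so they are continuous in~$J$.
Statement~(3) is Proposition~\ref{dim4_prp} if $n=2$; if $n\le1$, then $H_3^-(X)=0$.

Suppose $n\ge3$, $X^{\phi}$ is orientable, and $X$ is not weakly real-orientable.
Fix an orientation of~$X^{\phi}$.
By Lemma~\ref{fo_lmm}, the homomorphism $\fo(TX)\colon H_3^-(X)\lra\Z_2$ is not in the span
of the homomorphisms~$\kappa_i$.
There is thus a class~$\eta$ with $\lr{\fo(TX),\eta}=1$ and $\lr{\kappa_i,\eta}=0$ for all~$i$.
Let $B=A-\phi_*A$, so that $\om(B)=2\om(A)>0$.
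Propositions~\ref{top_prp} and~\ref{hol_prp} provide $g$, $J$, and a loop~$\ga$
in $\ov\fM_{g,0}(X,B;J)^{\phi}$ with $[\ga]=\eta$.
Its maps are stable because they contract no component.
By Theorem~\ref{w1_thm}, \eqref{LB_e} is not orientable along~$\ga$.

Suppose $n\ge3$ and $X^{\phi}$ is not orientable.
Let $\Ga\subset X^{\phi}$ consist of two disjoint homotopic circles on which $w_1(X^{\phi})\neq0$.
By Lemma~\ref{fill_lmm} and Proposition~\ref{hol_prp}, there is a real $J$-holomorphic map
$u\colon\Si\lra X$ of degree~$B$ with real locus~$\Ga$, for some~$J$.
Attach a contracted real elliptic curve $(E,p)$ at a point~$z$ moving once around a circle of~$\Ga$.
The restriction of sections to~$\Si$ shows that the relative determinant is the tensor product of
a fixed line with the dual top exterior power of
$$T_{u(z)}X^{\phi}\otimes H^1\big(E;\mathcal O(-p)\big)^{\si}\approx T_{u(z)}X^{\phi}.$$
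It is thus not orientable. This completes the proof of~(2).

It remains to establish the necessity for $n\le2$.
By~(3), we can assume that $X^{\phi}$ is not orientable.
Over the constant maps from a fixed genus~0 domain with $l=2$, the relative determinant
is $\La_{\R}^{\tp}TX^{\phi}$, which is not orientable.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{GW_thm}}}]
For odd~$n$, the first claim is part of Theorem~\ref{orient_thm}. Suppose $n$ is even.
Lemma~\ref{fill_lmm} with $\Ga=\emptyset$ and Proposition~\ref{hol_prp} give
a nonconstant real $J$-holomorphic map from a connected surface~$\Si$ without real points.
Attach contracted copies of a real elliptic curve $(E,p)$ at $z_s$ and~$\si(z_s)$,
where $z_s$ is a path from a point to its conjugate. This is a loop of stable real maps.
For a pair of rank~$r$, the operator on the sections vanishing on~$\Si$ is identified with
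a complex operator of index~$-r$ on the copy of~$E$ at~$z_s$.
The identifications at the two ends differ by an antilinear map, and so
the holonomy of the determinant is~$(-1)^r$.
By~\ref{DM_it}, the orientation bundle of the moduli space is that of
$\det D_{u^*TX}\otimes\det\dbar_{\C}$. Its holonomy is $(-1)^{n+1}=-1$.

The last claim follows from Theorem~\ref{orient_thm}(1) in the same way that
\cite[Theorem~1.4]{GZ} follows from \cite[Theorem~1.3]{GZ}.
The moduli space has a Kuranishi structure without boundary, and paths in~$\cJ_{\om}^{\phi}$
give cobordisms; see \cite[Section~1.2]{GZ}.
For semi-positive targets, the perturbations of~\cite{RealRT} can be used instead.
A real orientation enters these constructions only through the orientation of
the determinant line over the space of real maps, which Corollary~\ref{orient_crl} provides.
\end{proof}

\section{Proofs of the applications}\label{egpf_sec}

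\begin{proof}[{\bf\emph{Proof of Proposition~\ref{compare_prp}}}]
Suppose $L$ satisfies~\eqref{twisted_e}.
Trivialize $L$ over the 1-skeleton of~$|X|$, with obstruction cocycle~$\la$.
Choose a 1-frame of~$TX$ whose top exterior power is the induced frame of $L\otimes\phi^*\ov L$.
Then $c=\la-\phi^*\la$.
If $z=e+\phi_*e+e'$ is a cycle as in~\eqref{fw_e}, then $e'$ is a cycle modulo~2, and so
$w(e')\equiv\la(e')$. Thus, $\fw(z)\equiv\la(z)$, which vanishes if $z$ bounds.
The first claim now follows from Lemma~\ref{fo_lmm}.

Conversely, suppose $\fo(TX)$ vanishes on~$H_3^-(X)$.
By Lemma~\ref{fo_lmm}, $\fw$ descends to the subgroup $I\subset H_2(X;\Z)$ of classes
of invariant cycles. By~\eqref{fw_e},
\begin{equation}\label{norm_e}
\fw(A+\phi_*A)\equiv\lr{c_1(X),A}\qquad\forall\,A\in H_2(X;\Z).
\end{equation}
If $2A\in I$, then $\phi_*A=A$, because there is no 2-torsion.
Since $c_1(X)$ is anti-invariant, \eqref{norm_e} gives $\fw(2A)=0$.
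Thus, $\fw$ extends to a homomorphism $H_2(X;\Z)\lra\Z_2$, which lifts to a class $\la\in H^2(X;\Z)$.
By~\eqref{norm_e}, $c_1(X)-\la+\phi^*\la=2\mu$ for some class~$\mu$.
This class is anti-invariant and so vanishes on~$I$.
Replacing $\la$ by $\la+\mu$, we obtain
$$c_1(X)=\la-\phi^*\la\qquad\hbox{and}\qquad\la|_I\equiv\fw.$$
Let $L$ be a line bundle with $c_1(L)=\la$.

The two rank~1 pairs in~\eqref{twisted_e} differ by a pair with $c_1=0$.
Since $H^1(X;\Z)=0$, its conjugation has the form
$(x,v)\mapsto(\phi(x),\textnormal{e}^{h(x)}\bar v)$.
The function $h\circ\phi+\bar h$ is a constant in $2\pi\fI\Z$.
Composing with~$\phi$ conjugates it, and so it is~0.
Thus, $\textnormal{e}^{h\circ\phi/2}$ is a nowhere zero real section,
and the second condition in~\eqref{twisted_e} holds.

Represent $\la$ by a cocycle.
Let $e'\in C_2(X^{\phi})$ be a cycle modulo~2.
Since $H_1(X;\Z)=0$, $\prt e'=2\prt e$ for some $e\in C_2(X)$.
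Both $e-\phi_*e$ and $z=e'-e-\phi_*e$ are cycles. The first gives
$$2c(e)=\lr{c_1(X),e-\phi_*e}=2\la(e-\phi_*e).$$
The second gives $w(e')+c(e)\equiv\fw(z)\equiv\la(e')+\la(e-\phi_*e)$.
Thus, $w(e')\equiv\la(e')$, which is the first condition in~\eqref{twisted_e}.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Corollary~\ref{CI_crl}}}]
By the Lefschetz theorem, $H_1(X;\Z)=0$ and $H_2(X;\Z)=\Z$.
By Theorem~\ref{GW_thm} and Proposition~\ref{compare_prp}, we need to decide when
\eqref{twisted_e} can be satisfied.
As in the previous proof, its second condition is equivalent to the equality of the Chern classes.
It thus means that $L=\mathcal O(m)$ and $2m=N-\sum a_i$.
If $k'$ of the numbers~$a_i$ are odd, then $w(X^{\phi})=(1+x)^{N-k'}$ and $N-k'$ is even. Hence
$$w_2(X^{\phi})-w_2(L)|_{X^{\phi}}=\Big(\frac{N-k'}{2}-m\Big)x^2
=\bigg(\sum_{i=1}^k\lfloor a_i/2\rfloor\bigg)x^2,$$
as required.
\end{proof}

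\begin{proof}[{\bf\emph{Proof of Proposition~\ref{eg_prp}}}]
Let $f$ be a generic small perturbation of $2-(1+x^2)^2(1+y^2)^2$ among the real polynomials
of bidegree $(4,4)$ with $f(-x,-y)=f(x,y)$.
The double cover $K=\{w^2=f(x,y)\}$ of $\P^1\times\P^1$ is a K3 surface.
The involution $(x,y,w)\mapsto(-x,-y,-w)$ is free, and the quotient~$Y$ is an Enriques surface;
see \cite[Section~V.23]{BHPV}.
The conjugation on~$K$ descends to an involution~$\phi_Y$ on~$Y$.
The subset $\{f\ge0\}$ of $\R\P^1\times\R\P^1$ is a disk, and so the real locus of~$K$ is a sphere.
Its image is a component $Y_0\approx\R\P^2$ of~$Y^{\phi_Y}$.
Let $T=\C/(\Z+\fI\Z)$ with the free involution $\si(z)=\bar z+\frac12$.
Let $X=Y\times T$, with $\phi=\phi_Y\times\si$ and an anti-invariant product K\"ahler form.

The function $\textnormal{Re}\,z$ gives an equivariant map from~$X$ to the circle
with the antipodal involution. Thus, $t$ lifts to $H^1(X/\phi;\Z)$.
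The class $\bar c(TX)$ lifts to the Euler class in $H^2(X/\phi;\wt\Z)$.
This class is torsion, because its pullback $c_1(X)$ is.
Hence $\fo(TX)$ is the reduction of a torsion class in $H^3(X/\phi;\wt\Z)$
and vanishes on~$H_3^-(X)$.

A twisted real orientation on~$X$ would give $c_1(Y)=\mu-\phi_Y^*\mu$ for some $\mu\in H^2(Y;\Z)$.
Then $w_2(Y)$ would vanish on~$Y_0$.
However, $w_2(Y)|_{Y_0}=w_1(Y_0)^2\neq0$.

For the product complex structure, the stable real genus~1 maps of degree
$[\textnormal{pt}\times T]$ without marked points are the inclusions of the curves
$\{p\}\times T$ with $p\in Y^{\phi_Y}$.
The moduli space is $Y^{\phi_Y}$, with obstruction bundle
$$TY^{\phi_Y}\otimes H^1(T;\mathcal O)^{\si}\approx TY^{\phi_Y}.$$
Thus, $Y_0$ contributes $\pm\chi(Y_0)=\pm1$ to the invariant.

Let $a\in H^1(X/\phi;\Z_2)$ classify the double cover $(K\times T)/G$.
Its restriction to $\{p\}\times T/\si$ is~0 if $p\in Y_0$ and is~$t$ for all other real~$p$.
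Choose $b\in H^1(T/\si;\Z_2)$ with $t\cup b\neq0$.
The class $a\cup b$ distinguishes the element of~$H_2^-(X)$ represented by the curves over~$Y_0$
from those represented by the other curves.
Changing $\theta$ on this element alone changes the invariant by~$\pm2$.
At least one of the two values is therefore nonzero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004

\bibitem{Cr} R.~Cr\'etois,
\emph{D\'eterminant des op\'erateurs de Cauchy-Riemann r\'eels et application \`a
l'orientabilit\'e d'espaces de modules de courbes r\'eelles}, arXiv:1207.4771

\bibitem{DT} N.~Dunfield and W.~Thurston,
\emph{Finite covers of random 3-manifolds}, Invent.~Math.~166 (2006), 457--521

\bibitem{Ge} P.~Georgieva,
\emph{The orientability problem in open Gromov-Witten theory},
Geom.~Topol.~17 (2013), 2485--2512

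\bibitem{GI} P.~Georgieva and E.-N.~Ionel,
\emph{A Klein TQFT: the local Real Gromov-Witten theory of curves},
Adv.~Math.~391 (2021); arXiv:1812.02505

\bibitem{GZcross} P.~Georgieva and A.~Zinger,
\emph{The moduli space of maps with crosscaps: Fredholm theory and orientability},
Comm.~Anal.~Geom.~23 (2015); arXiv:1301.1074

\bibitem{GZor} P.~Georgieva and A.~Zinger,
\emph{Orientability in real Gromov-Witten theory}, arXiv:1308.1347

\bibitem{GZ} P.~Georgieva and A.~Zinger,
\emph{Real Gromov-Witten theory in all genera and real enumerative geometry: construction},
Ann.~of Math.~188 (2018), 685--752; arXiv:1504.06617

\bibitem{GZgeom} P.~Georgieva and A.~Zinger,
\emph{Geometric properties of real Gromov-Witten invariants}, arXiv:2311.11994

\bibitem{Gr} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986

\bibitem{Liv} C.~Livingston,
\emph{Stabilizing surface symmetries}, Michigan Math.~J.~32 (1985), 249--255

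\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann.~of Math.~60 (1954), 383--396

\bibitem{SSW} U.~Schreiber, C.~Schweigert, and K.~Waldorf,
\emph{Unoriented WZW models and holonomy of bundle gerbes},
Comm.~Math.~Phys.~274 (2007), 31--64

\bibitem{RealRT} A.~Zinger, \emph{Real Ruan-Tian perturbations}, arXiv:1701.01420

\end{thebibliography}
\end{document}
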